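\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{asm}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\relint}{relint}

\title{An Elementary Proof of the Large Deviations Optimality\\ of Scaled MaxWeight in Closed Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a closed queueing network in which $K$ jobs circulate and each server can draw only on certain buffers. Banerjee, Kanoria and Qian determined, under complete resource pooling, the exponential rate in $K$ at which the throughput loss of each Scaled MaxWeight (SMW) policy vanishes. They also showed that no policy beats the supremum of these rates. Their proof uses sample path large deviations and Freidlin--Wentzell theory.

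We prove the whole theorem by examining a single transition in steady state. The only tools are exponential test functions and the inequalities of Jensen and H\"older. The argument works at every finite $K$, determines the loss of an SMW policy up to a polynomial factor, and gives the converse for randomized and history-dependent policies.
\end{abstract}

\section{Introduction}

The control of closed queueing networks is a classical subject \citep[see, e.g.,][]{HW} that now also supplies models of vehicle sharing \citep{BDLY,BFL}. A job that is served in such a network reappears in another buffer. Each scheduling decision therefore affects which servers will find work later, and one wants to know how rare idleness can be made when jobs are plentiful.

\citet{BKQ}, henceforth BKQ, answered this question on the exponential scale for networks with limited flexibility. They introduced the Scaled MaxWeight (SMW) policies, computed the loss exponent of each one, and proved that the supremum of these exponents cannot be improved. Their formula is a minimum of gambler's ruin exponents of one-dimensional random walks. Its proof, however, passes through the large deviations of the full multidimensional trajectory. In this paper we derive the theorem from the one-dimensional walks directly.

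\textbf{Informal description of the model.}
There are $K$ jobs in finitely many buffers. Service opportunities, called tokens, arrive at random, and each names a server and a destination. The controller either moves a job from a buffer compatible with that server to the destination, or wastes the token. The loss is the long-run fraction of wasted tokens.

\subsection{Main contributions}

Theorem~\ref{thm:main} is due to BKQ. Our contribution is its proof, which has three features.
\begin{enumerate}
\item \textbf{A converse from one test function.} Stationarity of an exponential moment, followed by Jensen's inequality, bounds the loss of any policy from below in terms of its mean state (Lemma~\ref{lem:converse}).
\item \textbf{Achievability by adding one buffer at a time.} Under SMW, H\"older's inequality bounds the exponential moment of a set of buffers in terms of sets with one more buffer. The recursion ends at the set of all buffers, which holds exactly $K$ jobs (Proposition~\ref{prop:moment}).
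\item \textbf{Bounds for finite systems.} Both estimates hold for each $K$ and each initial state. For SMW they match up to a power of $K$ (Corollary~\ref{cor:poly}).
\end{enumerate}

\textbf{Technical contributions.}
The only earlier proof that we know of is that of BKQ, which occupies their Section~5, four appendices and an online supplement. It combines Mogulskii's theorem, a differential analysis of fluid sample paths, a Freidlin--Wentzell decomposition into cycles, a renewal-reward argument, and the solution of a variational problem. Several of its steps are imported from \citet{VL}. We use none of these ingredients, and no result of BKQ. The difficulty that remains is that SMW protects different sets of buffers in different states. The H\"older recursion resolves it without following the system over time.

\subsection{Literature review}

\textbf{MaxWeight scheduling.}
MaxWeight goes back to \citet{TE}. The work closest to ours is of course BKQ, and we keep three of its ideas. The smallest scaled queue length is their Lyapunov function, up to an affine change. The observation that SMW spares the buffers with the smallest scaled lengths underlies their steepest descent lemma. Finally, the comparison walk in our converse appears in their heuristic explanation of the exponent and in their proof that resource pooling is necessary.

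\textbf{Large deviations in queueing systems.}
\citet{SR} and \citet{VL} proved exponent optimality results for open systems by sample path methods. \citet{DLW} identified the overflow exponent of a single server that serves the longest weighted queue, and designed importance sampling schemes for it by the subsolution method. That method builds one function that satisfies a drift inequality throughout the state space. We keep a separate test function for each set of buffers and compare their expectations.

\textbf{Drift and transform methods.}
Exponential test functions for queues date back at least to \citet{Kingman} and \citet{Hajek}. \citet{ES} obtained heavy-traffic bounds by setting a stationary drift to zero, and \citet{HM} developed the version with exponential test functions. The latter method has since given tail bounds for join-the-shortest-queue \citep{JHM} and for a queue with abandonment \citep{WM}. \citet{KSM} derived tail asymptotics for join-the-shortest-queue from stationary relations among moment generating functions indexed by sets of queues. Our Lemmas~\ref{lem:converse} and~\ref{lem:drift} are computations in this tradition. We have not seen the recursion of Section~\ref{sec:holder} elsewhere.

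\subsection{Organization of the paper}

Sections~\ref{sec:model} and~\ref{sec:smw} recall the model and the policies. Section~\ref{sec:main} states the theorem, Section~\ref{sec:analysis} proves it, and Section~\ref{sec:discussion} comments on the scope of the argument. Three short lemmas and the corollary are verified in the appendix.

\noindent\textbf{Notation.}
For a vector $x$ and an index set $A$, let $x(A)\triangleq\sum_{i\in A}x_i$. Unit vectors are written $e_i$ and indicators $\ind\{\cdot\}$. The probability simplex in $\mathbb{R}^m$ is $\Omega$, and $\relint(\Omega)$ consists of its points with all coordinates positive.

\section{The Model and Preliminaries}\label{sec:model}

\subsection{Basic setting}

\textbf{The compatibility graph.}
A bipartite graph $G$ joins a set $V_B$ of $m$ buffers to a finite set $V_S$ of servers. The buffers adjacent to server $j'$ form a nonempty\footnote{BKQ leave this implicit. Under Assumptions~\ref{asm:conn}--\ref{asm:crp} it excludes only the network with one buffer, one server and no edge.} set $\partial(j')$. For $J\subseteq V_S$, let $\partial(J)\triangleq\bigcup_{j'\in J}\partial(j')$.

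\textbf{Service tokens.}
Tokens with origin $j'\in V_S$ and destination $k\in V_B$ arrive in independent Poisson streams of rates $K\phi_{j'k}$. The $\phi_{j'k}$ sum to one, and each server has a positive total rate. Thus the origin--destination pairs $(o[r],d[r])$, $r\ge1$, of successive tokens are i.i.d.\ with law $\phi$, and are independent of the arrival times.

\begin{asm}[Connectedness]\label{asm:conn}
For any distinct buffers $k_0$ and $i$, there are pairs $(j_1',k_1),\dots,(j_\ell',k_\ell)$ with $k_\ell=i$ such that $k_{r-1}\in\partial(j_r')$ and $\phi_{j_r'k_r}>0$ for $1\le r\le\ell$.
\end{asm}

\begin{asm}[Limited flexibility]\label{asm:flex}
Some pair $(j',k)$ has $\phi_{j'k}>0$ and $k\notin\partial(j')$.
\end{asm}

In particular, $m\ge2$.

\subsection{Optimal scheduling control}

\textbf{Scheduling policies.}
Let $X[r]\in\mathbb{Z}_{\ge0}^m$ be the vector of queue lengths after $r$ tokens. Its coordinates sum to $K\ge1$, and $X[0]$ is arbitrary. On seeing token $r$, a policy $U$ does one of two things. It may choose a nonempty buffer $I[r]\in\partial(o[r])$, and then
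\[
X[r]=X[r-1]-e_{I[r]}+e_{d[r]} .
\]
Or it may waste the token, and then $I[r]=\emptyset$ and $X[r]=X[r-1]$. The choice may depend on $K$, on the current token, on the past and on independent randomness. This class contains the stationary policies considered by BKQ.

\textbf{Performance measure.}
The \emph{throughput-loss probability} and its \emph{exponent} are
\begin{equation}\label{eq:loss}
p^{K,U}\triangleq\liminf_{T\to\infty}\frac1T\sum_{r=1}^T\Prob(I[r]=\emptyset),
\qquad
\gamma(U)\triangleq-\limsup_{K\to\infty}\frac1K\log p^{K,U}.
\end{equation}
Under a stationary policy the state is a finite Markov chain, so the limit in $T$ exists and these definitions agree with those of BKQ.

\subsection{The Complete Resource Pooling (CRP) condition}

For $J\subseteq V_S$ put
\[
\lambda_J\triangleq\sum_{j'\notin J}\sum_{k\in\partial(J)}\phi_{j'k},
\qquad
\mu_J\triangleq\sum_{j'\in J}\sum_{k\notin\partial(J)}\phi_{j'k},
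\]
and let $\cJ\triangleq\{J\subsetneq V_S:\mu_J>0\}$. This family is nonempty. Indeed, for the pair $(j',k)$ of Assumption~\ref{asm:flex} we have $\mu_{\{j'\}}>0$, and $\{j'\}\neq V_S$ because Assumption~\ref{asm:conn} supplies a server compatible with $k$.

\begin{asm}[Complete Resource Pooling]\label{asm:crp}
Every $J\in\cJ$ satisfies $\lambda_J>\mu_J$.
\end{asm}

\subsection{One transition in steady state}

The following standard averaging device spares us any discussion of recurrence.

\begin{fact}\label{fact:step}
Fix $K$, a policy $U$ and an initial state. There is a random tuple $(X,o,d,I,X')$ such that:
\begin{enumerate}
\item[(a)] the token $(o,d)$ has law $\phi$ and is independent of the state $X$;
\item[(b)] $I$ is a choice that $U$ can make for this state and token, and $X'$ is the resulting state;
\item[(c)] $X'$ has the same law as $X$, and $\Prob(I=\emptyset)=p^{K,U}$.
\end{enumerate}
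\end{fact}

\begin{proof}
Draw $r$ uniformly from $\{1,\dots,T\}$, independently of the system. The tuple $(X[r-1],o[r],d[r],I[r],X[r])$ satisfies (a) and (b). The laws of its first and last entries are within $1/T$ in total variation, and its waste probability is the average in \eqref{eq:loss}. It takes values in a fixed finite set. So we may let $T\to\infty$ along a sequence on which the lower limit in \eqref{eq:loss} is attained and the law of the tuple converges. The limit law satisfies (a)--(c).
\end{proof}

From now on, all probabilities and expectations refer to this tuple. We also need one identity. If $\xi$ equals $1$ with probability $\lambda$, equals $-1$ with probability $\mu$, and is $0$ otherwise, then
\begin{equation}\label{eq:mgf}
\E e^{-t\xi}-1=(e^t-1)(\mu-\lambda e^{-t}).
\end{equation}
This applies with $(\lambda,\mu)=(\lambda_J,\mu_J)$ to
\[
\xi_J\triangleq\ind\{d\in\partial(J)\}-\ind\{o\in J\}.
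\]

\section{Scaled MaxWeight Policies}\label{sec:smw}

\begin{defn}[SMW($\alpha$); BKQ]
Let $\alpha\in\relint(\Omega)$. When a token with origin $j'$ finds the system in state $x$, the policy $\mathrm{SMW}(\alpha)$ serves a buffer $i\in\partial(j')$ that maximizes $x_i/\alpha_i$. It wastes the token exactly when all buffers in $\partial(j')$ are empty. Ties may be broken in any way.
\end{defn}

\section{Main Result}\label{sec:main}

For $x\in\mathbb{R}_{\ge0}^m$ define
\begin{equation}\label{eq:gamma}
\gamma(x)\triangleq\min_{J\in\cJ}\;x(\partial(J))\,\log\frac{\lambda_J}{\mu_J},
\qquad\text{and let}\qquad
\bar\gamma\triangleq\sup_{\alpha\in\relint(\Omega)}\gamma(\alpha).
\end{equation}
The function $x\mapsto\gamma(x)$ is continuous and positively homogeneous. By CRP it is positive on $\relint(\Omega)$.

\begin{thm}[BKQ, Theorem 1]\label{thm:main}
Let the network $(G,\phi)$ satisfy Assumptions~\ref{asm:conn}--\ref{asm:crp}. The following hold for any choice of initial states.
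\begin{enumerate}
\item \textbf{The exponent of each SMW policy.} For every $\alpha\in\relint(\Omega)$,
\[
\lim_{K\to\infty}-\frac1K\log p^{K,\mathrm{SMW}(\alpha)}=\gamma(\alpha)>0 .
\]
\item \textbf{No policy does better than the SMW family.} For every policy $U$,
\[
\gamma(U)\le\limsup_{K\to\infty}-\frac1K\log p^{K,U}\le\bar\gamma .
\]
\end{enumerate}
Hence the exponents of SMW policies come arbitrarily close to the best possible exponent.
\end{thm}

\textbf{Intuition for $\gamma(\alpha)$.}
Suppose that the number $Z$ of jobs in $\partial(J)$ moved by the increments $\xi_J$. By \eqref{eq:mgf}, the mean of $e^{-tZ}$ would grow for $t>\log(\lambda_J/\mu_J)$ and shrink for $0<t<\log(\lambda_J/\mu_J)$. In steady state it does neither. Above the threshold, only wasted tokens can cancel the growth, which forces some loss. Below the threshold, the shrinkage must be cancelled in states where servers outside $J$ take jobs from $\partial(J)$. Under SMW they do so only if their other buffers are at least as depleted.

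\textbf{Proof approach.}
We take $t$ just above the threshold for the converse, and below it for achievability. The achievability estimate also locates the mean state of $\mathrm{SMW}(\alpha)$. Inserting that mean into the converse shows that the exponent is exactly $\gamma(\alpha)$.

\section{Analysis of Scaled MaxWeight Policies: Proof of Theorem~\ref{thm:main}}\label{sec:analysis}

Assumptions~\ref{asm:conn}--\ref{asm:crp} are in force throughout. Section~\ref{sec:converse} treats an arbitrary policy, Sections~\ref{sec:protected} and~\ref{sec:holder} treat SMW, and Section~\ref{sec:finish} combines the results.

\subsection{A converse in terms of the mean state}\label{sec:converse}

\begin{lem}[Converse bound]\label{lem:converse}
There is $c>0$, depending only on the network, such that for every policy $U$, every $K$ and every initial state,
\[
p^{K,U}\ge\frac cK\,e^{-\gamma(\E X)} .
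\]
\end{lem}

The proof, in Appendix~\ref{app:converse}, uses the test function $e^{-tX(\partial(J))}$ with $t=\log(\lambda_J/\mu_J)+1/K$.

\subsection{Protected sets of buffers}\label{sec:protected}

Fix $\alpha\in\relint(\Omega)$ and $\theta\in(0,\gamma(\alpha))$, and let the policy be $\mathrm{SMW}(\alpha)$. For $i\in V_B$ and nonempty $A\subseteq V_B$, put
\[
Y_i\triangleq\frac{X_i}{\alpha_i},
\qquad
Y_A\triangleq\frac{X(A)}{\alpha(A)}=\sum_{i\in A}\frac{\alpha_i}{\alpha(A)}\,Y_i,
\qquad
W\triangleq\min_{i\in V_B}Y_i .
\]
Since the network is closed, $Y_{V_B}=K$. Call a nonempty set $A\subsetneq V_B$ \emph{protected} (in state $X$) if
\[
\max_{i\in A}Y_i<\min_{k\notin A}Y_k .
\]
A server takes a job from a protected set only if it has no compatible buffer outside the set. The natural comparison increment for $X(A)$ is therefore
\[
\zeta_A\triangleq\ind\{d\in A\}-\ind\{\partial(o)\subseteq A\}.
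\]
Write $\psi_A(\theta)\triangleq\E e^{-\theta\zeta_A/\alpha(A)}$. The first lemma below is the only step of the achievability bound that uses the formula for $\gamma(\alpha)$.

\begin{lem}[Contraction below the exponent]\label{lem:psi}
For every nonempty $A\subsetneq V_B$ we have $\psi_A(\theta)<1$.
\end{lem}

Consequently the constant
\begin{equation}\label{eq:D}
D_\theta\triangleq\max_{\emptyset\ne A\subsetneq V_B}\frac{e^{\theta/\alpha(A)}}{1-\psi_A(\theta)}
\end{equation}
lies in $[1,\infty)$. It does not depend on $K$. The second lemma says that a fixed fraction of $\E e^{-\theta Y_A}$ comes from states in which $A$ is not protected.

\begin{lem}[Drift bound]\label{lem:drift}
For every nonempty $A\subsetneq V_B$,
\[
\E e^{-\theta Y_A}\le D_\theta\,\E\big[e^{-\theta Y_A}\,\ind\{A\text{ is not protected}\}\big].
\]
\end{lem}

Both lemmas are proved in Appendix~\ref{app:smw}.

\subsection{Adding one buffer at a time}\label{sec:holder}

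Let $a\triangleq\min_i\alpha_i$, so that $0<a\le1/2$.

\begin{prop}[Exponential moment of the shortest scaled queue]\label{prop:moment}
For every $K$ and every initial state,
\[
\E e^{-\theta W}\le C_\theta\,e^{-\theta K},
\qquad\text{where}\quad C_\theta\triangleq(m^3D_\theta^2)^{a^{1-m}} .
\]
\end{prop}

\begin{proof}
\emph{Step 1: An unprotected set can be enlarged.}
Suppose that a nonempty set $A\subsetneq V_B$ is not protected. Let $i$ maximize $Y_i$ over $A$, and choose $k\notin A$ with $Y_k\le Y_i$. Then $Y_{A\cup\{k\}}\le Y_i$, since it is an average of numbers no larger than $Y_i$. Hence
\[
Y_A-W=\sum_{l\in A}\frac{\alpha_l}{\alpha(A)}(Y_l-W)\ \ge\ a\,(Y_i-W)\ \ge\ a\,(Y_{A\cup\{k\}}-W).
\]
In other words,
\begin{equation}\label{eq:interp}
Y_A\ge a\,Y_{A\cup\{k\}}+(1-a)\,W\qquad\text{for some }k\notin A .
\end{equation}

\emph{Step 2: The recursion.}
Write $M_A\triangleq\E e^{-\theta Y_A}$ and $M\triangleq\E e^{-\theta W}$. Lemma~\ref{lem:drift}, inequality \eqref{eq:interp} and H\"older's inequality give, for nonempty $A\subsetneq V_B$,
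\[
M_A\le D_\theta\sum_{k\notin A}\E\Big[\big(e^{-\theta Y_{A\cup\{k\}}}\big)^{a}\big(e^{-\theta W}\big)^{1-a}\Big]
\le D_\theta\sum_{k\notin A}M_{A\cup\{k\}}^{\,a}\,M^{1-a}.
\]
Thus the numbers $R_s\triangleq\max_{|A|=s}M_A/M$ satisfy
\[
R_s\le mD_\theta\,R_{s+1}^{\,a},\qquad s=1,\dots,m-1 .
\]
At one end, $R_1\ge1/m$, because $e^{-\theta W}\le\sum_ie^{-\theta Y_i}$. At the other, $R_m=e^{-\theta K}/M$. Iterating, and using $1+a+a^2+\dots\le2$, we obtain
\[
\frac1m\le(mD_\theta)^2\Big(\frac{e^{-\theta K}}{M}\Big)^{a^{m-1}},
\]
which rearranges to the claim.
\end{proof}

\subsection{Explicit exponent and optimality of SMW policies}\label{sec:finish}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\emph{Part 1, upper bound on the loss.}
Let $U=\mathrm{SMW}(\alpha)$. A token is wasted only if some buffer is empty, that is, only if $W=0$. By Proposition~\ref{prop:moment},
\begin{equation}\label{eq:upper}
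p^{K,U}\le\Prob(W=0)\le\E e^{-\theta W}\le C_\theta\,e^{-\theta K}
\qquad\text{for every }\theta\in(0,\gamma(\alpha)).
\end{equation}

\emph{Part 1, lower bound on the loss.}
Take $\theta=\gamma(\alpha)/2$ and $b\triangleq\theta^{-1}\log C_\theta\ge0$. Jensen's inequality and Proposition~\ref{prop:moment} give $\E W\ge K-b$. For any $A\subseteq V_B$, the buffers outside $A$ hold at least $(1-\alpha(A))W$ jobs, so
\[
\E X(A)\le K-(1-\alpha(A))(K-b)\le\alpha(A)K+b .
\]
Apply this to $A=\partial(J)$, where $J$ attains the minimum defining $\gamma(\alpha)$. It yields $\gamma(\E X)\le K\gamma(\alpha)+b\log(\lambda_J/\mu_J)$. By Lemma~\ref{lem:converse},
\begin{equation}\label{eq:lower}
p^{K,U}\ge\frac{c'}K\,e^{-\gamma(\alpha)K},
\qquad\text{where}\quad c'\triangleq c\,(\mu_J/\lambda_J)^{b}>0 .
\end{equation}
Part~1 follows from \eqref{eq:upper} and \eqref{eq:lower} on letting $K\to\infty$, and then $\theta\uparrow\gamma(\alpha)$ in \eqref{eq:upper}.

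\emph{Part 2.}
By continuity, $\gamma(x)\le\bar\gamma$ on all of $\Omega$. Under any policy $\E X/K\in\Omega$, so $\gamma(\E X)\le K\bar\gamma$. Lemma~\ref{lem:converse} now gives
\begin{equation}\label{eq:universal}
p^{K,U}\ge\frac cK\,e^{-\bar\gamma K},
\end{equation}
which proves part~2.
\end{proof}

Choosing $\theta=\gamma(\alpha)-1/K$ in \eqref{eq:upper} gives the following refinement of part~1; see Appendix~\ref{app:poly}.

\begin{cor}\label{cor:poly}
For each $\alpha\in\relint(\Omega)$ there are positive constants $c',C',q$ such that, for all $K\ge1$ and all initial states,
\[
c'K^{-1}e^{-\gamma(\alpha)K}\le p^{K,\mathrm{SMW}(\alpha)}\le C'K^{q}e^{-\gamma(\alpha)K}.
\]
\end{cor}

\section{Discussion}\label{sec:discussion}

The proof gives a short account of why the SMW family is optimal. Every policy loses at least what its mean state dictates through Lemma~\ref{lem:converse}. The policy $\mathrm{SMW}(\alpha)$ keeps its mean state within $O(1)$ of $K\alpha$, and meets that bound up to a polynomial factor. Optimizing over policies thus reduces to optimizing over mean states.

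We have not tried to optimize the constants, and our degree $q=2a^{1-m}$ is probably far from the truth. The sample path analysis of BKQ also describes the most likely way in which a loss occurs. That description is not part of their main theorem, and we do not derive it. Nor do we revisit their separate results on state-independent policies and open networks.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\noindent Appendices~\ref{app:converse} and~\ref{app:smw} complete the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:poly} is needed only for Corollary~\ref{cor:poly}.

\section{Converse bound: proof of Lemma~\ref{lem:converse}}\label{app:converse}

\begin{proof}
Fix $J\in\cJ$. Let $Z=X(\partial(J))$, $Z'=X'(\partial(J))$ and $t=\log(\lambda_J/\mu_J)+1/K$. If the token is used, then $Z'\le Z+\xi_J$, because a server in $J$ must take its job from $\partial(J)$. If it is wasted, we still have $Z+\xi_J\ge-1$. In both cases
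\[
e^{-t(Z+\xi_J)}\le e^{-tZ'}+e^t\,\ind\{I=\emptyset\}.
\]
By Fact~\ref{fact:step}, $\xi_J$ is independent of $Z$, and $Z'$ has the law of $Z$. Taking expectations and using \eqref{eq:mgf},
\[
p^{K,U}\ge e^{-t}\big(\E e^{-t\xi_J}-1\big)\,\E e^{-tZ}
=(1-e^{-t})\,\mu_J\,(1-e^{-1/K})\,\E e^{-tZ}.
\]
Here $1-e^{-t}\ge1-\mu_J/\lambda_J>0$ and $1-e^{-1/K}\ge1/(2K)$. By Jensen's inequality and $\E Z\le K$,
\[
\E e^{-tZ}\ge e^{-t\,\E Z}\ge e^{-1}(\mu_J/\lambda_J)^{\E Z}.
\]
Choosing $J$ to attain the minimum defining $\gamma(\E X)$ proves the lemma with
\[
c=\frac1{2e}\min_{J\in\cJ}\mu_J\Big(1-\frac{\mu_J}{\lambda_J}\Big).\qedhere
\]
\end{proof}

\section{Drift under SMW: proofs of Lemmas~\ref{lem:psi} and~\ref{lem:drift}}\label{app:smw}

In both proofs, $A\subsetneq V_B$ is nonempty and $t\triangleq\theta/\alpha(A)>0$.

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $J=\{j':\partial(j')\subseteq A\}$. Then $\partial(J)\subseteq A$, so $\zeta_A\ge\xi_J$.

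Apply Assumption~\ref{asm:conn} with $k_0\notin A$ and $i\in A$, and take the first $r$ with $k_r\in A$. The token type $(j_r',k_r)$ has positive probability, and $j_r'\notin J$ because $k_{r-1}\in\partial(j_r')\setminus A$. Hence $J\ne V_S$ and $\Prob(\zeta_A=1)>0$.

If $\mu_J=0$, then $\zeta_A\ge\xi_J\ge0$ almost surely, and so $\E e^{-t\zeta_A}<1$. Otherwise $J\in\cJ$, and
\[
t<\frac{\gamma(\alpha)}{\alpha(A)}\le\frac{\alpha(\partial(J))}{\alpha(A)}\log\frac{\lambda_J}{\mu_J}\le\log\frac{\lambda_J}{\mu_J}.
\]
Now \eqref{eq:mgf} gives $\E e^{-t\zeta_A}\le\E e^{-t\xi_J}<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $Z=X(A)$ and $Z'=X'(A)$, so that $tZ=\theta Y_A$. We claim that $Z'\ge Z+\zeta_A$ whenever $A$ is protected. There are two cases.
\begin{itemize}
\item Suppose $\partial(o)\not\subseteq A$. The server has a compatible buffer $k\notin A$, and $Y_k>\max_{i\in A}Y_i\ge0$. So SMW uses the token and takes the job from outside $A$. Thus $Z'-Z=\ind\{d\in A\}=\zeta_A$.
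\item Suppose $\partial(o)\subseteq A$. Then $\zeta_A=\ind\{d\in A\}-1\le0$. The change $Z'-Z$ equals $\zeta_A$ if the token is used and $0$ if it is wasted.
\end{itemize}
This proves the claim. Since $Z'\ge Z-1$ in every state,
\[
e^{-tZ'}\le e^{-t(Z+\zeta_A)}+e^t\,e^{-tZ}\,\ind\{A\text{ is not protected}\}.
\]
By Fact~\ref{fact:step}, $\zeta_A$ is independent of $Z$, and $Z'$ has the law of $Z$. Taking expectations,
\[
\big(1-\psi_A(\theta)\big)\,\E e^{-tZ}\le e^t\,\E\big[e^{-tZ}\,\ind\{A\text{ is not protected}\}\big].
\]
Divide by $1-\psi_A(\theta)$, which is positive by Lemma~\ref{lem:psi}, and use \eqref{eq:D}.
\end{proof}

\section{Polynomial prefactors: proof of Corollary~\ref{cor:poly}}\label{app:poly}

\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, write $g=\gamma(\alpha)$. Each $\psi_A$ is convex and continuous. By Lemma~\ref{lem:psi}, $\psi_A(g/2)<1$ and $\psi_A(g)\le1$. Hence, for $K\ge2/g$,
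\[
1-\psi_A(g-1/K)\ge\frac{2}{gK}\big(1-\psi_A(g/2)\big).
\]
By \eqref{eq:D}, $D_{g-1/K}=O(K)$, and so $C_{g-1/K}=O(K^q)$ with $q=2a^{1-m}$. Apply \eqref{eq:upper} with $\theta=g-1/K$, and enlarge the constant to cover the finitely many $K<2/g$.
\end{proof}

\end{document}
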